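\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,xspace,thm-restate,hyperref}

\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\price}{\mathrm{price}}
\newcommand{\mmkc}{\textsc{Minmax $k$-cut}\xspace}
\newcommand{\mskc}{\textsc{Minsum $k$-cut}\xspace}
\newcommand{\lpkc}{\textsc{Min $\ell_p$-norm $k$-cut}\xspace}
\newcommand{\usc}{\textsc{Uniform Sparsest Cut}\xspace}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\E}{\mathbb{E}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}{Claim}[section]
\newtheorem{observation}{Observation}[section]
\newtheorem{definition}{Definition}[section]

\title{Logarithmic Approximation for Min-max $k$-cut}
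\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \mmkc, we are given an edge-weighted graph and an integer $k$, and we seek a partition of the vertices into exactly $k$ non-empty parts whose largest cut value is as small as possible. Chandrasekaran and Wang observed a $2k$-approximation. They asked whether this factor can be improved and, in particular, whether a constant factor is achievable when $k$ is part of the input. We answer both questions. Our main result is a deterministic polynomial-time $O(\log k)$-approximation. We also show that no constant factor is achievable under the Small Set Expansion Hypothesis, and that a constant factor for \mmkc would give one for \usc. The hardness extends to the $\ell_p$-norm of the cut values for every $p>1$, whereas $p=1$ has a $2$-approximation. The main ingredient of the algorithm is a method for assembling a good partition from a collection of trees when each optimum part is cheap in some tree, although no one tree need be good for all parts.
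\end{abstract}

\section{Introduction}\label{sec:intro}

We study the approximability of graph partitioning under the minmax objective. Let $G=(V,E)$ be an $n$-vertex graph with non-negative rational edge weights $w$, and let $2\le k\le n$. For $S\subseteq V$, let $\delta(S)$ be the set of edges between $S$ and $V\setminus S$, and write $f(S):=w(\delta(S))$. A \emph{$k$-partition} is a partition $(V_1,\ldots,V_k)$ of $V$ into $k$ non-empty parts, and its \emph{cost} is $\max_i f(V_i)$. \mmkc asks for a $k$-partition of minimum cost. We denote this minimum by $\OPT$.

\medskip
\noindent\emph{Motivations.}
The objective is the natural one when each part has its own limit on communication with the other parts. The problem goes back to Lawler \cite{La73}. It is the case $p=\infty$ of \lpkc, which minimizes the $\ell_p$-norm of $(f(V_1),\ldots,f(V_k))$. The case $p=1$ is the classical \mskc. A basic question is whether the two ends of this family differ in difficulty.

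\medskip
\noindent\emph{Prior works.}
\mskc has a $2$-approximation \cite{SV95}, and the factor $2$ is optimal under the Small Set Expansion Hypothesis \cite{Ma18}. It also has a parameterized approximation scheme with parameter $k$ \cite{LSS}. Chandrasekaran and Wang \cite{CW} proved that \mmkc is NP-hard and W[1]-hard, and gave a $(1+\epsilon)$-approximation whose run-time is $(k/\epsilon)^{O(k^2)}$ times a polynomial. For fixed $k$, the problem is solvable exactly, even for symmetric submodular functions \cite{CC}.

For unrestricted $k$, the best factor that we have found stated in the literature is $2k$ \cite{CW}. It is obtained by running the algorithm for \mskc. Chandrasekaran and Wang asked for a better factor. They suggested that the two objectives may be equally approximable and posed the existence of a constant-factor approximation as an open problem.

\medskip
\noindent\emph{Fixed-terminal and balanced variants.}
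In \textsc{Minmax Multiway cut}, each part must contain one of $k$ given terminals \cite{ST04}. Bansal et al.\ \cite{BFK} gave an $O(\sqrt{\log n\log k})$-approximation for it, and a bicriteria approximation with the same factor for partitioning into equal-sized parts. For the latter problem in unweighted graphs, Anand, Lee, Li, and Saranurak \cite{ALLS} obtained a bicriteria factor that is logarithmic in the optimum value.

These algorithms do not apply to \mmkc, where neither terminals nor sizes are known and guessing the terminals takes $n^{\Theta(k)}$ time. With terminals, there is also evidence against any $k^{1-\epsilon}$-approximation \cite{BFK,CWlp}. So one should not expect a factor polylogarithmic in $k$ from a general algorithm for that variant.

\medskip
\noindent\emph{Two obstacles.}
First, the optimum is far from monotone in $k$. In the complete graph, it is $n-1$ for both $k=2$ and $k=n$, but it is $\Theta(n^{3/2})$ for $k=\sqrt n$. Hence a cheap partition with too many parts may be useless.

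Second, R\"acke's distribution over trees \cite{R08} preserves each cut within $O(\log n)$ only in expectation, and possibly no tree in its support is good for all $k$ parts (see the discussion in \cite{BFK}). One could work with a single tree that preserves all cuts, but the polynomial-time construction of R\"acke and Shah \cite{RSh14} loses $O(\log^{3/2}n\log\log n)$. Both losses grow with $n$.

\subsection{Results}\label{sec:results}

Our first result separates the minsum objective from every other $\ell_p$-norm objective. The hypothesis and the problem that it refers to are stated in Section~\ref{sec:hardness}.

\begin{restatable}{theorem}{thmHardness}\label{thm:hardness}
Fix $p\in(1,\infty]$ and an integer $\alpha\ge1$. Suppose that \lpkc has a polynomial-time $\alpha$-approximation. Then
\begin{enumerate}[(i)]
\item the Small Set Expansion Hypothesis is false or $\mathrm{P}=\mathrm{NP}$, and
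\item \usc has a polynomial-time $12\alpha\lceil\log_2(6\alpha)\rceil$-approximation.
\end{enumerate}
\end{restatable}

A recent preprint of OpenAI \cite{OAI} states that approximating \usc within any fixed factor is NP-hard. Given that statement, part (ii) makes \mmkc NP-hard to approximate within any constant. We have not verified the preprint, and none of our theorems relies on it.

Our main result improves the factor $2k$ exponentially.

\begin{restatable}{theorem}{thmMain}\label{thm:main}
There is a deterministic polynomial-time algorithm that, given an instance of \mmkc, returns a $k$-partition of cost $O(\log k)\cdot\OPT$.
\end{restatable}

The output has exactly $k$ parts, and the factor depends neither on $n$ nor on the weights. We have not tried to optimize the constant.

Theorem~\ref{thm:main} follows from two results about trees. Informally, a tree \emph{$L$-captures} a set $S$ if, after all edges of $G$ are routed through the tree, $S$ can be cut off by deleting tree edges of total load at most $L$ (Definition~\ref{def:capture}). The first result overcomes both obstacles above, since different parts may be captured by different trees.

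\begin{restatable}{theorem}{thmAssemble}\label{thm:assemble}
There is a deterministic algorithm with the following guarantee. Its input is a graph $G$ with non-negative integer weights, integers $k\ge2$ and $L\ge1$, and a collection $\cT$ of trees over $V$. If $G$ has a $k$-partition in which every part is $L$-captured by some tree of $\cT$, then the algorithm returns a $k$-partition of cost at most $30L$. Its run-time is polynomial in the input size, $w(E)$, and $L$.
\end{restatable}

With R\"acke's trees, Theorem~\ref{thm:assemble} already leads to an $O(\log n)$-approximation. The second result removes the dependence on $n$.

\begin{restatable}{theorem}{thmCapture}\label{thm:capture}
Let $G$ be a graph with non-negative integer weights, and let $k\ge2$ and $\lambda\ge1$ be integers such that $f(S)\ge\lambda/(2k)$ for all $\emptyset\ne S\subsetneq V$. Let $L:=4000\lambda\lceil\log_2k\rceil$. In deterministic polynomial time, we can find either
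\begin{enumerate}[(i)]
\item a $k$-partition of cost at most $4\lambda$, or
\item a collection $\cT$ of trees over $V$ such that every $S\subseteq V$ with $f(S)\le\lambda$ is $L$-captured by some tree of $\cT$.
\end{enumerate}
\end{restatable}

\subsection{Outline of techniques}

For Theorem~\ref{thm:assemble}, we first decompose $V$ recursively into sets of cut value $O(L)$. If each step of the decomposition created total cut value $O(kL)$, then we could descend until there are at least $k$ pieces and merge them into exactly $k$ groups. The difficulty lies in the \emph{large} nodes, which behave like the complete graph and shatter into too many pieces at once.

We arrange that every large node carries a measure that is almost entirely on one side of each captured cut. Such a node acts like a single vertex, in the manner of a tangle \cite{RS91}. The local search that achieves this is in the spirit of R\"acke's hierarchical decomposition \cite{R02}, with a trimming step as in \cite{SW19}.

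To descend through a large node, we keep most of its measure together in one set of small cut value, which we call a \emph{core}. We need $k$ vertices such that every large node has a core containing at most one of them. Finding these vertices is the central step. We keep a partial solution at each large node and encode the sizes of these solutions by signed prices. If the total price is less than $k$, then one of the $k$ optimum parts has non-positive price. This is a statement about a \emph{single} cut, so we can search for such a cut in each tree separately. Uncrossing the cut that we find enlarges one of the partial solutions. Each core is built from just one captured cut, so losses do not accumulate over the iterations.

For Theorem~\ref{thm:capture}, we use the duality between cut-preserving trees and low-stretch trees \cite{R08,AF09}. We start from the embedding of Fakcharoenphol, Rao, and Talwar \cite{FRT}, which builds on the random partitions of \cite{CKR}. Its $\log n$ loss has two sources, and we remove each of them.
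\begin{itemize}
\item \emph{An edge can be cut at many distance scales.} We strengthen the linear relaxation of a cut. A feasible metric then either reveals $k-1$ nested cheap cuts, which solve our problem, or is insensitive to contracting distances that are $k$ times below the current scale. Contraction of short distances is an idea of Bartal \cite{Ba96}; here it confines each edge to $O(\log k)$ scales.
\item \emph{A ball can contain many candidate centers.} Loads above $L$ are irrelevant, so we may \emph{buy} a tree edge at rate $L$. As in the sampling algorithms for rent-or-buy network design \cite{GKR}, we buy edges to a random $1/\mathrm{poly}(k)$ fraction of the centers. This cuts off the harmonic sum in the analysis of \cite{FRT} after $\mathrm{poly}(k)$ terms.
\end{itemize}

For Theorem~\ref{thm:hardness}, we add an apex vertex, so that the complement of its part must be a small set with small boundary. Related gadgets appear in \cite{BFK,CW}, and the choice of $k$ is as in \cite{Ma18}. A Cartesian power turns a sparse cut into such a small set.

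\paragraph{Organization.}
Section~\ref{sec:tools} collects the tools. Sections~\ref{sec:assemble} and~\ref{sec:capture} prove Theorems~\ref{thm:assemble} and~\ref{thm:capture}. Section~\ref{sec:reduction} reduces a general instance to one that meets their hypotheses, and Section~\ref{sec:main} proves Theorem~\ref{thm:main}. Section~\ref{sec:hardness} proves Theorem~\ref{thm:hardness}, and Section~\ref{sec:conclusion} lists open questions.

\section{Tools for the approximation algorithm}\label{sec:tools}

For a function $y$ on a finite set and a subset $A$, we write $y(A):=\sum_{a\in A}y(a)$. The cut function is subadditive, and each of $f(A\cap B)$ and $f(A\setminus B)$ is at most $f(A)+f(B)$. We also use the standard inequalities
\begin{align}
f(A\setminus B)+f(B\setminus A)&\le f(A)+f(B),\label{eq:posi}\\
f(A\cap B)+f(A\setminus B)&\le f(A)+2f(B).\label{eq:split}
\end{align}

\begin{definition}\label{def:capture}
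A \emph{tree over $V$} is a tree $T$ whose node set contains $V$. The \emph{load} $\ell(a)$ of an edge $a$ of $T$ is the total weight of the edges $uv\in E$ such that $a$ lies on the $u$--$v$ path in $T$. A set $S\subseteq V$ is \emph{$L$-captured} by $T$ if $S=W\cap V$ for some $W\subseteq V(T)$ with $\ell(\delta_T(W))\le L$.
\end{definition}

If $S$ is $L$-captured, then so is $V\setminus S$. Moreover $f(S)\le L$, because the tree path of each edge of $\delta(S)$ meets $\delta_T(W)$. Linear functions can be optimized exactly over captured sets.

\begin{lemma}\label{lem:dp}
Given a tree $T$ over $V$, a bound $L$, and $y:V(T)\to\mathbb{Z}$, we can list all values $y(W)$ attained by sets $W\subseteq V(T)$ with $W\cap V\ne\emptyset$ and $\ell(\delta_T(W))\le L$, with one such set for each value. The run-time is polynomial in the input size and $\sum_x|y(x)|$.
\end{lemma}
\begin{proof}
Try each $v\in V$ as a root that is required to lie in $W$. For each node $x$, each choice of whether $x\in W$, and each integer $z$, compute the minimum load cut within the subtree of $x$, given that the chosen nodes of this subtree have total weight $z$. These tables are computed bottom-up by merging one child at a time.
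\end{proof}

A list of sets covering $V$ is \emph{irredundant} if each set has a \emph{private} vertex, which lies in no other set of the list. The next lemma uses uncrossing and merging arguments that are familiar from \cite{ST04,BFK}.

\begin{lemma}\label{lem:cover}
Suppose that we have an irredundant cover of $V$ by at least $k$ sets, whose cut values are at most $a$ each and at most $kb$ in total. Then we can find a $k$-partition of cost at most $a+b$ in polynomial time.
\end{lemma}
\begin{proof}
Suppose that two sets $A,B$ of the cover intersect. By \eqref{eq:posi}, we can replace $A$ by $A\setminus B$, or $B$ by $B\setminus A$, without increasing its cut value. This preserves the cover and all private vertices, and it decreases the sum of the sizes. Repeating this, we obtain a partition with at least $k$ non-empty parts that obeys the same bounds.

Place $k$ of the parts in $k$ different groups. Add each remaining part to a group whose current sum of cut values is smallest. That sum is at most $b$, so all final sums are at most $a+b$. The unions of the groups form the required partition.
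\end{proof}

\section{Assembling a partition from captured cuts}\label{sec:assemble}

This section proves Theorem~\ref{thm:assemble}. Let $\cF$ be the family of sets that are $L$-captured by some tree of $\cT$. For the analysis, fix a $k$-partition $(\Omega_1,\ldots,\Omega_k)$ with all parts in $\cF$. Set
\[M:=10kL.\]
A set $D$ is \emph{light} if $f(D)\le2L$. A singleton $\{v\}$ is \emph{heavy} if $f(\{v\})>5L$.

\subsection{Decompositions and scattered sets}

\begin{definition}
Let $D\subseteq V$ be light with $|D|\ge2$. A \emph{split} of $D$ is a partition of $D$ into at least two parts, each of which is light or a singleton. For a vertex $v$ in a part $Q$ of the split, let $b_D(v)$ be the total weight of the edges from $v$ to $V\setminus Q$. The \emph{mass} of $v$ is
\[
\mu_D(v):=\begin{cases}b_D(v)+M&\text{if $Q$ is a heavy singleton,}\\ b_D(v)&\text{otherwise.}\end{cases}
\]
Both functions are zero outside $D$. We call $D$ \emph{large} (with respect to the split) if $\mu_D(D)\ge M$.
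\end{definition}

Note that $b_D(Q)=f(Q)$ for every part $Q$ of the split.

\begin{definition}
A \emph{decomposition} is a rooted tree whose nodes are subsets of $V$. The root is $V$, the leaves are the singletons, and the children of each internal node form a split of that node. The decomposition is \emph{stable} if every large node $D$ satisfies the following:
\begin{enumerate}[(D1)]
\item $\min\{\mu_D(S),\mu_D(V\setminus S)\}\le5L$ for every $S\in\cF$;
\item $f(D\setminus Z)\ge f(D)-\mu_D(Z)/k$ for every $Z\subseteq D$.
\end{enumerate}
\end{definition}

A decomposition has fewer than $2n$ nodes. Only internal nodes can be large, and the parent of a heavy leaf is always large.

\begin{definition}
A \emph{core} of a large node $D$ is a set $P\subseteq D$ with $f(P)\le8L$ and $\mu_D(D\setminus P)<M$. A set $K\subseteq V$ is \emph{scattered} if every large node has a core that contains at most one vertex of $K$. A choice of such cores is a \emph{witness} for $K$.
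\end{definition}

Every core is non-empty, and $D$ is a core of itself. The proof of the theorem consists of the following three lemmas. All run-times in this section are polynomial in the sense of Theorem~\ref{thm:assemble}.

\begin{lemma}\label{lem:decomp}
A stable decomposition can be computed in polynomial time.
\end{lemma}

\begin{lemma}\label{lem:scatter}
Given a stable decomposition, we can compute a scattered set of size at least $k$, with a witness, in polynomial time.
\end{lemma}

\begin{lemma}\label{lem:descend}
Given a decomposition and a scattered set of size at least $k$ with a witness, we can compute a $k$-partition of cost at most $30L$ in polynomial time.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:assemble}]
Apply Lemmas~\ref{lem:decomp}, \ref{lem:scatter}, and~\ref{lem:descend} in this order. Only Lemma~\ref{lem:scatter} uses the partition $(\Omega_1,\ldots,\Omega_k)$. If no such partition exists, then its algorithm still stops in polynomial time, but may report failure.
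\end{proof}

We prove the three lemmas in reverse order.

\subsection{From a scattered set to a partition}

\begin{proof}[Proof of Lemma~\ref{lem:descend}]
Let $K$ be the scattered set. We maintain an irredundant cover of $V$ by sets of cut value at most $10L$. Each set either is a core from the witness, or is \emph{labelled} with a node of the decomposition that contains it. We start with the single set $V$, labelled with the root.

Suppose that the cover has fewer than $k$ sets. Then some set $X$ contains two vertices of $K$. It is not a core from the witness, so it has a label $D$, which is an internal node. If $D$ is large, let $P$ be its core from the witness. Otherwise, let $P:=\emptyset$. In both cases,
\[f(P)\le8L\qquad\text{and}\qquad\mu_D(D\setminus P)<M.\]
Replace $X$ by $P$ and the sets $Q\setminus P$, where $Q$ runs over the children of $D$, and label $Q\setminus P$ with $Q$. The new sets cover $D\supseteq X$. Then discard sets without a private vertex, one at a time, until the cover is irredundant.

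Since $\mu_D(D\setminus P)<M$, every heavy child of $D$ lies in $P$. Thus each non-empty set $Q\setminus P$ either is a singleton of cut value at most $5L$, or has cut value at most $f(Q)+f(P)\le10L$. An edge that leaves $Q\setminus P$ either leaves $Q$ or ends in $Q\cap P$. Hence
\[
f(P)+\sum_Qf(Q\setminus P)\le 2f(P)+b_D(D\setminus P)\le16L+10kL.
\]

A node becomes a label only when its parent is processed, so each node is processed at most once. Therefore the cover has at least $k$ sets after fewer than $2n$ steps. At most $k-2$ older sets survive the last step, so the total cut value is then at most
\[10L(k-2)+16L+10kL\le20kL.\]
Lemma~\ref{lem:cover} gives a $k$-partition of cost at most $30L$.
\end{proof}

\subsection{Finding a scattered set}

Fix a stable decomposition. A \emph{site} is a large node or a leaf that is not heavy. The sites form a rooted forest under inclusion, which we call the \emph{site forest}.

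\begin{observation}\label{obs:site}
Let $X$ be a site.
\begin{enumerate}[(i)]
\item If $D\supsetneq X$ is a large node, then $\mu_D(X)\le f(X)\le5L$.
\item A set $K\subseteq X$ is scattered provided that every large node contained in $X$ has a core with at most one vertex of $K$.
\end{enumerate}
\end{observation}
\begin{proof}
In (i), the set $X$ lies within a child of $D$ that is not a heavy leaf. So $\mu_D(X)=b_D(X)$, and all edges counted in $b_D(X)$ leave $X$. For (ii), consider a large node $D$ that is not contained in $X$. It is either disjoint from $X$ or a proper superset of $X$. In both cases $D\setminus X$ is a core that avoids $K$, by (i).
\end{proof}

A set $S\in\cF$ \emph{holds} a large node $D$ if $\mu_D(S)>5L$. It \emph{holds} a leaf site $\{v\}$ if $v\in S$. Let $\widehat S$ be the set of sites held by $S$.

\begin{claim}\label{clm:hold}
If $S\in\cF$ is non-empty, then so is $\widehat S$. The sets $\widehat\Omega_1,\ldots,\widehat\Omega_k$ partition the set of sites.
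\end{claim}
\begin{proof}
Let $v\in S$. If $\{v\}$ is heavy, then $S$ holds the parent of $\{v\}$ in the decomposition. Otherwise $S$ holds $\{v\}$.

The second statement is clear for leaf sites. A large node $D$ is held by at least one $\Omega_i$ because $\mu_D(D)>5kL$. It is held by at most one because of (D1).
\end{proof}

Holding a large node is a threshold condition. The next claim shows that it is a linear condition within any one tree.

\begin{claim}\label{clm:centroid}
For each $T\in\cT$ and each site $D$, we can compute a node $c_T(D)$ of $T$ with the following property. If $W\subseteq V(T)$ and $\ell(\delta_T(W))\le L$, then $W\cap V$ holds $D$ if and only if $c_T(D)\in W$.
\end{claim}
\begin{proof}
For a leaf $\{v\}$, take $v$. Let $D$ be large, and extend $\mu_D$ by zero to $V(T)$. Take a centroid $c$, so that each component of $T-c$ has mass at most $\mu_D(D)/2$. We have $\mu_D(D)/2\ge10L$. By (D1), every member of $\cF$ with mass at most $\mu_D(D)/2$ therefore has mass at most $5L$.

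Suppose that $c\in W$. Let $W_0$ be the component of $T[W]$ that contains $c$, and let $B_1,\ldots,B_r$ be the components of $T-W_0$. Each $B_i$ is attached to $W_0$ by a single edge, which lies in $\delta_T(W)$. Hence every union of the sets $B_i\cap V$ belongs to $\cF$. In particular $\mu_D(B_i)\le5L$ for every $i$, by the choice of $c$.

If $B_1\cup\dots\cup B_{i-1}$ has mass at most $5L$, then $B_1\cup\dots\cup B_i$ has mass at most $10L\le\mu_D(D)/2$, and so it too has mass at most $5L$. By induction, $\mu_D(V\setminus W)\le5L$, and $W\cap V$ holds $D$. If $c\notin W$, then the same argument for $V(T)\setminus W$ gives $\mu_D(W)\le5L$.
\end{proof}

The algorithm maintains, for every site $X$, a non-empty scattered set $K(X)\subseteq X$ with a witness. These sets define integer \emph{prices}
\[
y(X):=|K(X)|-\sum_{X'\text{ child of $X$ in the site forest}}|K(X')|.
\]

\begin{lemma}\label{lem:augment}
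Suppose that $|K(X)|<k$ for all sites $X$. Given a non-empty $S\in\cF$ with $y(\widehat S)\le0$, we can compute in polynomial time a site $D$ and a scattered set $K'\subseteq D$, with a witness, such that $|K'|>|K(D)|$.
\end{lemma}
\begin{proof}
By Claim~\ref{clm:hold}, $\widehat S$ induces a non-empty subforest of the site forest. Some component $\cC$ of this subforest has $y(\cC)\le0$. Let $D$ be the top site of $\cC$. Let $\cH$ be the set of sites outside $\cC$ whose parent in the site forest lies in $\cC$. The members of $\cH$ are pairwise disjoint and are not held by $S$, and none of them contains a member of $\cC$. The prices telescope, so
\[
|K(D)|-\sum_{X\in\cH}|K(X)|=y(\cC)\le0.
\]
In particular $\cH\neq\emptyset$, and so $D$ is large. If $|\cH|\le k$, let $\cH':=\cH$. Otherwise, let $\cH'$ consist of any $k$ members of $\cH$. In both cases,
\begin{equation}\label{eq:enough}
|\cH'|\le k\qquad\text{and}\qquad\sum_{X\in\cH'}|K(X)|\ge|K(D)|.
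\end{equation}

Let $R:=S\setminus\bigcup_{X\in\cH'}X$. We first show that $f(R)\le6L$. Remove the members of $\cH'$ from $S$ one at a time. Let $S'$ be the current set when $X$ is about to be removed. If $X$ is a leaf, then it is disjoint from $S$ and nothing changes. If $X$ is large, then $\mu_X(S')\le5L$ because $S$ does not hold $X$. By (D2), we get $f(X\setminus S')\ge f(X)-5L/k$. Now \eqref{eq:posi} gives
\[f(S'\setminus X)\le f(S')+5L/k.\]
There are at most $k$ removals and $f(S)\le L$, so $f(R)\le6L$.

Next we show that $D'\cap R$ is a core of $D'$ for every large node $D'\in\cC$. Its cut value is at most $2L+6L$. Since $S$ holds $D'$, condition (D1) gives $\mu_{D'}(D'\setminus S)\le5L$. Every member of $\cH'$ that meets $D'$ is a proper subset of $D'$. By Observation~\ref{obs:site}(i),
\[\mu_{D'}(D'\setminus R)\le5L+5kL<M.\]

In particular, $D\cap R$ is non-empty. Choose $z\in D\cap R$ and let
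\[K':=\{z\}\cup\bigcup_{X\in\cH'}K(X).\]
This union is disjoint, so $|K'|>|K(D)|$ by \eqref{eq:enough}. By Observation~\ref{obs:site}(ii), it remains to give a suitable core for each large node $D'\subseteq D$. There are three cases.
\begin{enumerate}
\item If $D'\in\cC$, use $D'\cap R$. The only vertex of $K'$ that it can contain is $z$.
\item If $D'\subseteq X$ for some $X\in\cH'$, use the core from the witness for $K(X)$. This is valid because $K'\cap X=K(X)$.
\item If $D'\subseteq X$ for some $X\in\cH\setminus\cH'$, use $D'$ itself. This is valid because $K'\cap X\subseteq\{z\}$.\qedhere
\end{enumerate}
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:scatter}]
Initialize each $K(X)$ to a single vertex of $X$, with every large node as its own core. Let $K^*$ denote the union of the sets $K(X)$ over the roots $X$ of the site forest. Every large node lies within exactly one of these disjoint roots, so $K^*$ is scattered. If $K^*$ or some $K(X)$ has size at least $k$, then return it.

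Otherwise, Claim~\ref{clm:hold} and telescoping give
\[
\sum_{i=1}^ky(\widehat\Omega_i)=\sum_{X\text{ a site}}y(X)=|K^*|<k.
\]
The prices are integers, so $y(\widehat\Omega_i)\le0$ for some $i$. Hence there is a non-empty $S\in\cF$ with $y(\widehat S)\le0$.

To find such a set, consider each $T\in\cT$. Give each node $c$ of $T$ the total price of the sites $X$ with $c_T(X)=c$. By Claim~\ref{clm:centroid}, if $\ell(\delta_T(W))\le L$, then the weight of $W$ equals $y(\widehat{W\cap V})$. So Lemma~\ref{lem:dp} finds a suitable set $S$. (If it finds none, we report failure.)

Apply Lemma~\ref{lem:augment}, replace $K(D)$ by $K'$, and repeat. Each iteration increases $\sum_X|K(X)|$, so there are at most $2n^2$ iterations.
\end{proof}

\subsection{Generating a stable decomposition}

We use local search on the quantity $b_D(D)$, which is the sum of the cut values of the parts of a split.

\begin{claim}\label{clm:improve}
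Suppose that we are given a split of $D$ and a light set $A\subsetneq D$ with $\mu_D(A)>5L$. Then we can compute a split of $D$ with a smaller sum of cut values.
\end{claim}
\begin{proof}
We have $b_D(A)>5L$, since either $A$ contains a heavy part or $b_D(A)=\mu_D(A)$. For each part $Q$, let $c(Q)$ be the weight of the edges between $Q\cap A$ and $Q\setminus A$, and let
\[\gamma(Q):=b_D(Q\cap A)-c(Q).\]
Then $f(Q\setminus A)=f(Q)-\gamma(Q)$. Since $\sum_Qc(Q)\le f(A)\le2L$, we have $\sum_Q\gamma(Q)>3L$. Let $\cI$ be the set of parts with $\gamma(Q)>0$, and let $A':=\bigcup_{Q\in\cI}(Q\cap A)$. Thus $\emptyset\ne A'\subsetneq D$.

We obtain $A'$ from $A$ by removing $Q\cap A$ for each $Q\notin\cI$. The edges counted by $c(Q)$ then leave the boundary, and every edge that enters the boundary is counted by $b_D(Q\cap A)$. Hence
\[f(A')\le f(A)+\sum_{Q\notin\cI}\gamma(Q)\le2L.\]

The new partition consists of $A'$, the parts outside $\cI$, and the non-empty sets $Q\setminus A$ for $Q\in\cI$. If $Q\in\cI$ and $Q\setminus A\neq\emptyset$, then $|Q|\ge2$, so both $Q$ and $Q\setminus A$ are light. Thus the new partition is a split. Its sum of cut values differs from the old one by $f(A')-\sum_{Q\in\cI}\gamma(Q)<-L$.
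\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:decomp}]
We proceed top-down from the light set $V$. For a node $D$ with $|D|\ge2$, start with the split into singletons. As long as $D$ is large for the current split, test (D1) and (D2).

Condition (D1) is tested by Lemma~\ref{lem:dp}, applied to each tree with the weights $\mu_D$. Suppose that $S$ violates it. By \eqref{eq:split}, we have $f(D\cap S)+f(D\setminus S)\le4L$, so one of these two sets is light. Both have mass greater than $5L$, so both are proper subsets of $D$. Thus Claim~\ref{clm:improve} applies.

Condition (D2) is tested by minimizing $f(A)+\mu_D(D\setminus A)/k$ over $A\subseteq D$, which is one minimum cut computation. Suppose that a minimizer $A$ has value less than $f(D)\le2L$. Then $A\ne D$, the set $A$ is light, and $\mu_D(A)>M-2kL>5L$. Again Claim~\ref{clm:improve} applies.

The sum of the cut values of a split is an integer between $0$ and $2w(E)$. So after polynomially many improvements, either $D$ is not large or both conditions hold. We then recurse on the non-singleton parts.
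\end{proof}

\section{Capturing all small cuts by trees}\label{sec:capture}

This section proves Theorem~\ref{thm:capture}. Let $G$, $k$, $\lambda$, and $L$ be as in its statement.

\subsection{A relaxation of small cuts}

Let $\cK$ be the polytope of pairs $(d,\varphi)$ that satisfy the following conditions. The function $d$ is a pseudometric on $V$ with values in $[0,1]$ and
\begin{equation}\label{eq:volume}
\sum_{e\in E}w(e)d(e)\le\lambda.
\end{equation}
For each ordered pair $u,v\in V$, there is a function $\varphi_{uv}:V\to[0,d(u,v)]$ with $\varphi_{uv}(u)=0$ and $\varphi_{uv}(v)=d(u,v)$. It satisfies $|\varphi_{uv}(x)-\varphi_{uv}(x')|\le d(x,x')$ for all $x,x'\in V$, and
\begin{equation}\label{eq:conditional}
\sum_{xx'\in E}w(xx')\,|\varphi_{uv}(x)-\varphi_{uv}(x')|\le\lambda\, d(u,v).
\end{equation}

For $S\subseteq V$, let $d_S(u,v)$ be $1$ if $S$ separates $u$ from $v$, and $0$ otherwise. If $f(S)\le\lambda$, then $d_S$ together with $\varphi_{uv}(x):=d_S(u,v)d_S(u,x)$ is a point of $\cK$.

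\begin{definition}
A \emph{located tree} is a tree $T$ over $V$ with a map $\pi:V(T)\to V$ that is the identity on $V$. For a pseudometric $d$ on $V$, the \emph{length} of a tree edge $a=xx'$ is $d(a):=d(\pi(x),\pi(x'))$. We define
\[\price(T,d):=\sum_{a\in E(T)}\min\{\ell(a),L\}\,d(a).\]
\end{definition}

The price is linear in $d$. If $\price(T,d_S)<L$, then every edge of $\delta_T(\pi^{-1}(S))$ has load less than $L$, and these loads sum to less than $L$. In that case $T$ $L$-captures $S$.

\begin{lemma}\label{lem:oracle}
Given a rational point $(d,\varphi)\in\cK$, we can find in deterministic polynomial time either a $k$-partition of cost at most $4\lambda$, or a located tree $T$ with $\price(T,d)<L$. The number of nodes of $T$ is bounded by a polynomial in $n$ and $\log w(E)$.
\end{lemma}

We first deduce the theorem from this lemma.

\begin{proof}[Proof of Theorem~\ref{thm:capture}]
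Consider the linear inequalities that define $\cK$, together with the inequalities $\price(T,d)\ge L$ for all located trees within the size bound of Lemma~\ref{lem:oracle}. Each inequality has polynomial encoding length. Given a separation oracle, the ellipsoid method decides the feasibility of such a system in polynomial time \cite[Chapter~6]{GLS}.

If a queried point is not in $\cK$, we return a violated inequality of $\cK$. Otherwise we apply Lemma~\ref{lem:oracle}. If it gives a $k$-partition, we stop with outcome (i). If it gives a tree, we return the inequality of that tree.

Suppose that we never stop with a partition. Then no query is accepted, and the method declares the system infeasible after polynomially many queries. The same run is valid for the subsystem of returned inequalities, so this subsystem is also infeasible. Let $\cT$ be the set of returned trees. Every $S$ with $f(S)\le\lambda$ gives a point of $\cK$, which must violate the inequality of some $T\in\cT$. This tree $L$-captures $S$.
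\end{proof}

\subsection{Contracting short distances}

For $\epsilon>0$, give each pair $x,x'\in V$ length $0$ if $d(x,x')<\epsilon$, and length $d(x,x')$ otherwise. Let $d^\epsilon\le d$ be the resulting shortest-path pseudometric on $V$.

\begin{lemma}\label{lem:gap}
Given $(d,\varphi)\in\cK$, we can in polynomial time either find a $k$-partition of cost at most $4\lambda$, or conclude that
\begin{equation}\label{eq:gap}
d(u,v)\le2d^\epsilon(u,v)+2k\epsilon\qquad\text{for all }u,v\in V\text{ and }\epsilon>0.
\end{equation}
\end{lemma}
\begin{proof}
Consider a pair $u,v$ with $d(u,v)>0$. Let $0=\theta_0<\dots<\theta_r=d(u,v)$ be the values of $\varphi_{uv}$. For $1\le i\le r$, let $S_i:=\{x:\varphi_{uv}(x)<\theta_i\}$ and $a_i:=\theta_i-\theta_{i-1}$. Inequality \eqref{eq:conditional} says that $\sum_ia_if(S_i)\le\lambda\sum_ia_i$. Call $i$ \emph{cheap} if $f(S_i)\le2\lambda$. The numbers $a_i$ with cheap $i$ sum to at least $d(u,v)/2$.

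If there are $k-1$ cheap indices, then the corresponding strictly nested sets divide $V$ into $k$ non-empty layers. Each layer has cut value at most $4\lambda$, and we return this partition.

Otherwise, fix $\epsilon>0$ and let $I$ be the set of cheap indices with $a_i\ge\epsilon$. Define
\[\psi(x):=\sum_{i\in I:\ x\notin S_i}a_i.\]
Then $\psi(v)-\psi(u)\ge d(u,v)/2-k\epsilon$. For any $x,x'$, the difference $|\psi(x)-\psi(x')|$ is at most $|\varphi_{uv}(x)-\varphi_{uv}(x')|\le d(x,x')$. It is also either zero or at least $\epsilon$, so it vanishes when $d(x,x')<\epsilon$. Summing along a shortest path gives $\psi(v)-\psi(u)\le d^\epsilon(u,v)$, which proves \eqref{eq:gap} for this pair. We run this test for all pairs.
\end{proof}

\subsection{Constructing the tree and proof of Lemma~\ref{lem:oracle}}

By Lemma~\ref{lem:gap}, we may assume \eqref{eq:gap}.

\paragraph{Notations.}
Let $g:=\lceil\log_2k\rceil$ and $q:=2^g$, so that $k\le q<2k$. Let $\rho:=1/(500k^3)$, and let $J$ be the least positive integer with $12q^{-J}w(E)\le\lambda$. There are \emph{levels} $1,\ldots,Jg$. For $1\le j\le J$, \emph{stage} $j$ consists of the levels $(j-1)g+1,\ldots,jg$.

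Put $\epsilon_j:=q^{-j-1}$ and $d_j:=d^{\epsilon_j}$. For a level $i$ of stage $j$, we have $k\epsilon_j\le2^{-i}\le q^2\epsilon_j/2$. So \eqref{eq:gap} gives
\begin{equation}\label{eq:level}
d(u,v)\le2d_j(u,v)+2\cdot2^{-i}\qquad\text{for all }u,v\in V.
\end{equation}
A \emph{$j$-atom} is a maximal set of vertices at mutual $d_j$-distance zero. Every $j$-atom is a union of $(j+1)$-atoms. Let $N_j$ be the number of $j$-atoms. An edge $e\in E$ is \emph{active} in stage $j$ if $\epsilon_j\le d(e)<q^2\epsilon_j$. Every edge is active in at most two stages.

\begin{claim}\label{clm:atoms}
$\sum_j\epsilon_jN_j\le9k$.
\end{claim}
\begin{proof}
Suppose that $N_j\ge2$. Then each $j$-atom has cut value at least $\lambda/(2k)$, and every edge $e$ leaving it has $d(e)\ge\epsilon_j$. Thus
\[N_j\le\frac{4k}{\lambda}\,w(\{e:d(e)\ge\epsilon_j\}).\]
For each $e$, the numbers $\epsilon_j$ that are at most $d(e)$ sum to at most $2d(e)$. By \eqref{eq:volume}, these stages contribute at most $8k$. The stages with $N_j=1$ contribute at most $1$.
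\end{proof}

\paragraph{Clusters.}
We define successively finer partitions of $V$ into \emph{clusters}, one partition for each level. The only cluster of level $0$ is $V$. The \emph{initial clusters} of stage $j$ are the clusters of level $(j-1)g$. Each of them will be a union of $j$-atoms.

In stage $j$, we choose a set $Z_j$ of \emph{marked} $j$-atoms, a linear order on the $j$-atoms, and a number $\beta\in[1/2,1]$. For a vertex $x$ in an initial cluster $Y$ and a level $i$ of the stage, let $B_i(x)$ be the set of $j$-atoms in $Y$ at $d_j$-distance at most $\beta2^{-i}$ from $x$. This set contains the atom of $x$. The \emph{level-$i$ label} of $x$ is $\ast$ if $B_i(x)$ contains a marked atom. Otherwise, it is the first atom of $B_i(x)$ in the order.

The clusters of level $i$ are obtained by dividing each cluster of level $i-1$ according to the level-$i$ labels. Vertices in the same $j$-atom receive the same labels, so these clusters are unions of $j$-atoms, and hence of $(j+1)$-atoms.

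Let $\chi_i(e)$ be $1$ if the ends of $e$ lie in the same initial cluster of the stage and have different level-$i$ labels, and $0$ otherwise. The choices in stage $j$ are made to control
\[
\Gamma_j:=48\sum_{e\text{ active in stage }j}w(e)\sum_{i\text{ in stage }j}2^{-i}\chi_i(e)\;+\;6q^2\epsilon_jL\,|Z_j|.
\]

\begin{claim}\label{clm:stage}
For any initial clusters, we can make the choices of stage $j$ in deterministic polynomial time so that
\[
\Gamma_j\le96\Big(1+\ln\frac1\rho\Big)\sum_{e\text{ active in stage }j}w(e)d(e)\;+\;6q^2\rho L\,\epsilon_jN_j.
\]
\end{claim}
\begin{proof}
First make the choices independently at random. Mark each atom with probability $\rho$, and choose the order and $\beta$ uniformly. Then $\E|Z_j|=\rho N_j$. For every interval $I$ of length $|I|$,
\begin{equation}\label{eq:interval}
\sum_i2^{-i}\Pr[\beta2^{-i}\in I]=2\sum_i\big|I\cap[2^{-i-1},2^{-i}]\big|\le2|I|.
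\end{equation}
Fix an edge $e=uv$ inside an initial cluster $Y$. We have $\chi_i(e)=1$ exactly when one of the following holds:
\begin{enumerate}[(a)]
\item exactly one of $B_i(u)$ and $B_i(v)$ contains a marked atom;
\item neither does, and the first atom of $B_i(u)\cup B_i(v)$ is not in $B_i(u)\cap B_i(v)$.
\end{enumerate}

In case (a), the radius $\beta2^{-i}$ lies between the $d_j$-distances of $u$ and of $v$ to the marked atoms in $Y$. Given the marks, this is a fixed interval of length at most $d(e)$.

For case (b), list the atoms in $Y$ as $c_1,c_2,\ldots$ by non-decreasing $d_j$-distance to $\{u,v\}$. Suppose that the first atom in (b) is $c_m$. Then $\beta2^{-i}$ lies between $d_j(c_m,u)$ and $d_j(c_m,v)$, in an interval of length at most $d(e)$. Moreover, $c_1,\ldots,c_m$ all lie in $B_i(u)\cup B_i(v)$. So they are unmarked and $c_m$ is the first among them. This event is independent of $\beta$ and has probability $(1-\rho)^m/m$. By \eqref{eq:interval},
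\[
\E\sum_i2^{-i}\chi_i(e)\le2d(e)\Big(1+\sum_{m\ge1}\frac{(1-\rho)^m}{m}\Big)=2d(e)\Big(1+\ln\frac1\rho\Big).
\]
Thus the claimed bound holds in expectation.

To derandomize, note that the sets $B_i(x)$ change at only polynomially many values of $\beta$, so we can try all possibilities. For fixed $\beta$, apply the method of conditional expectations. First fix the marks one at a time, and then fix the order from the front. The conditional probabilities of (a) and (b) are explicit. Indeed, a set with no marked atom so far and $m$ undecided atoms stays unmarked with probability $(1-\rho)^m$. The first atom of a set either is determined by the fixed prefix of the order or is uniform in the set.
\end{proof}

\paragraph{The tree.}
We build $T$ level by level, and call each of its edges either \emph{bought} or \emph{rented}. Distances to a tree node are $d$-distances to its location. Each cluster $X$ of level $i$ gets an \emph{anchor} $A(X)$, which is a set of tree nodes connected by bought edges. We maintain the invariant that
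\begin{equation}\label{eq:anchor}
\text{every vertex of $X$ is within distance $6\cdot2^{-i}$ of a node of $A(X)$.}
\end{equation}
\begin{enumerate}
\item The anchor of the level-$0$ cluster is one new node, located at an arbitrary vertex. The invariant holds because $d\le1$.

\item At the start of stage $j$, consider each initial cluster $Y$ and each marked atom in $Y$. Create a node located at a vertex of this atom. Join it by a bought edge to the nearest node of $A(Y)$, and add it to $A(Y)$. By \eqref{eq:anchor}, this edge has length at most $6q^{-(j-1)}=6q^2\epsilon_j$.

\item Let $X$ be a cluster of a level $i$ of stage $j$. Let $X'$ be the cluster of level $i-1$ containing $X$, and let $Y$ be the initial cluster containing $X$.

If $X$ has label $\ast$, set $A(X):=A(X')$. The vertices of $X$ also have label $\ast$ at the earlier levels of the stage, so $A(X)=A(Y)$. This anchor has a node for each marked atom in $Y$. Hence \eqref{eq:level} gives \eqref{eq:anchor}.

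Otherwise, $X$ has $d_j$-diameter at most $2\cdot2^{-i}$, and so it has $d$-diameter at most $6\cdot2^{-i}$ by \eqref{eq:level}. Let $A(X)$ be one new node, located at a vertex of $X$. Join it by a rented edge to the nearest node of $A(X')$. This edge has length at most $12\cdot2^{-i}$.

\item Finally, join each vertex $x\in V$ by a rented edge to the nearest node in the anchor of its level-$Jg$ cluster. This edge has length at most $6q^{-J}$.
\end{enumerate}
Every node after the first is attached by a single edge. So $T$ is a located tree, and it has $O(nJg)$ nodes.

\paragraph{The price.}
We charge each bought edge at rate $L$ and each rented edge at the rate of its load. Let $\mathrm{rent}(e)$ be the total length of the rented edges on the tree path between the ends of $e$. Then
\[
\price(T,d)\le\sum_j6q^2\epsilon_jL\,|Z_j|+\sum_{e\in E}w(e)\,\mathrm{rent}(e).
\]
If the ends of $e$ lie in the same cluster at every level, then $\mathrm{rent}(e)\le12q^{-J}$. Such edges contribute at most $\lambda$ in total.

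Otherwise, let $i$ be the first level that separates the ends of $e$, and let $j$ be its stage. Then $\chi_i(e)=1$ and $d(e)\ge\epsilon_j$. Each end of $e$ reaches the anchor of their common level-$(i-1)$ cluster by a walk whose rented length is at most
\[6q^{-J}+\sum_{i'=i}^{Jg}12\cdot2^{-i'}\le24\cdot2^{-i}.\]
Thus $\mathrm{rent}(e)\le48\cdot2^{-i}$. If $e$ is active in stage $j$, then its contribution is included in $\Gamma_j$. If not, then $d(e)\ge q^2\epsilon_j\ge2\cdot2^{-i}$, and so $\mathrm{rent}(e)\le24d(e)$. By \eqref{eq:volume} and Claims~\ref{clm:atoms} and~\ref{clm:stage},
\begin{align*}
\price(T,d)&\le25\lambda+\sum_j\Gamma_j\\
&\le25\lambda+192\big(1+\ln(500k^3)\big)\lambda+6\cdot4k^2\cdot\frac{9k}{500k^3}\,L\\
&\le2000g\lambda+0.432L<L.
\end{align*}
The last line uses $1+\ln(500k^3)\le10g$ and $L=4000g\lambda$. This completes the proof of Lemma~\ref{lem:oracle}.\qed

\section{Reduction to well-connected instances with small weights}\label{sec:reduction}

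The next lemma uses rounding and the separation of small cuts, as in \cite{LSS,CW}. We add edges between the resulting pieces, which avoids an enumeration that is exponential in $k$.

\begin{lemma}\label{lem:reduction}
Let $G$ have $m\ge1$ edges, let $\Lambda>0$ satisfy $\Lambda\ge\OPT$, and put $\lambda:=4km$. In polynomial time, we can find either a $k$-partition of $G$ of cost at most $2\Lambda$, or a graph $G'$ with polynomially bounded integer weights such that
\begin{enumerate}[(i)]
\item every non-empty proper vertex subset of $G'$ has cut value at least $\lambda/(2k)$,
\item $G'$ has a $k$-partition of cost at most $\lambda$, and
\item a $k$-partition of $G'$ of cost $c\lambda$ yields a $k$-partition of $G$ of cost at most $4c\Lambda$.
\end{enumerate}
\end{lemma}
\begin{proof}
Contract the edges of weight greater than $\Lambda$, keeping parallel edges. An optimum partition cuts none of the contracted edges. Let $\theta:=\Lambda/(km)$, and replace each remaining weight $w(e)$ by $\lceil w(e)/\theta\rceil\le km$. The rounded cut value of a set $S$ lies between $f(S)/\theta$ and $f(S)/\theta+m$. So the rounded optimum is at most $2km$.

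Start from the partition with a single part. While there are fewer than $k$ parts and some part induces a subgraph with a cut of rounded weight less than $2m$, divide the part along this cut. If we reach $k$ parts, then the edges between parts have rounded weight less than $2km$. In $G$, this partition has cost at most $2\Lambda$.

Otherwise, choose one vertex from each part, and join the chosen vertices by a path of new edges of weight $2m$. Let $G'$ be the resulting graph. A cut of $G'$ either divides a part or contains a new edge, so its value is at least $2m=\lambda/(2k)$. The new edges have total weight less than $2km$, which gives (ii). Property (iii) holds because $\theta\lambda=4\Lambda$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

\thmMain*
\begin{proof}
Delete the edges of weight zero. If there are at least $k$ connected components, then group them into a $k$-partition of cost zero.

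Otherwise $\OPT>0$. If $e$ is the heaviest edge cut by an optimum partition, then $w(e)\le\OPT\le|E|\,w(e)$. So one of the numbers $\Lambda=2^iw(e)$, with $e\in E$ and $0\le i\le\lceil\log_2|E|\rceil$, lies in $[\OPT,2\OPT]$. We run the steps below for each of these numbers, abandon the runs in which a step fails, and return the best $k$-partition found. Every run takes polynomial time. It suffices to analyze a run with $\Lambda\in[\OPT,2\OPT]$.

Apply Lemma~\ref{lem:reduction}. It gives a $k$-partition of cost at most $4\OPT$, or a graph $G'$. In the latter case, apply Theorem~\ref{thm:capture} to $G'$ and $\lambda$. This gives a $k$-partition of $G'$ of cost at most $4\lambda$, or a collection $\cT$ of trees.

If we obtain $\cT$, then by Lemma~\ref{lem:reduction}(ii), $G'$ has a $k$-partition in which every part is $L$-captured by a tree of $\cT$, where $L=4000\lambda\lceil\log_2k\rceil$. Theorem~\ref{thm:assemble} then gives a $k$-partition of $G'$ of cost at most $30L$. In either case, Lemma~\ref{lem:reduction}(iii) yields a $k$-partition of $G$ of cost $O(\log k)\cdot\OPT$.
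\end{proof}

\section{Hardness of approximation}\label{sec:hardness}

The \emph{Small Set Expansion Hypothesis} \cite{RS10} states that for every $\epsilon>0$ there is a $\gamma>0$ such that the following is NP-hard. Given a $\Delta$-regular graph on $N$ vertices, distinguish between these two cases:
\begin{description}
\item[Yes:] some set $S$ of size $\gamma N$ has $f(S)\le\epsilon\Delta|S|$;
\item[No:] every set $S$ of size $\gamma N$ has $f(S)\ge(1-\epsilon)\Delta|S|$.
\end{description}
In an $n$-vertex weighted graph, the \emph{sparsity} of a non-empty proper vertex subset $S$ is
\[\frac{n\,f(S)}{|S|(n-|S|)}.\]
\usc asks for a set of minimum sparsity. The factor $n$ is a normalization and does not affect approximation ratios.

\thmHardness*

Both parts use the following lemma. We interpret $1/\infty$ as $0$.

\begin{lemma}\label{lem:apex}
Let $H$ be a weighted graph with cut function $f_H$ and weighted degrees at most $\Delta$. Let $\eta>0$, and let $s$ be an integer with $s^{1-1/p}\ge1+\Delta/\eta$. Suppose that some $A\subseteq V(H)$ has $|A|=s$ and $f_H(A)\le\eta s$. Then, given $H$, $\eta$, and $s$, one call to an $\alpha$-approximation for \lpkc finds a set $U\subseteq V(H)$ with
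\[s\le|U|\le3\alpha s\qquad\text{and}\qquad f_H(U)\le3\alpha\eta s.\]
\end{lemma}
\begin{proof}
Add an apex vertex, join it to every vertex of $H$ by an edge of weight $\eta$, and set $k:=s+1$. Consider the $k$-partition into the singletons of $A$ and one remaining part. Each singleton has cut value at most $\Delta+\eta$, and the remaining part has cut value at most $2\eta s$. So the $\ell_p$-norm of the cut values is at most
\[2\eta s+s^{1/p}(\Delta+\eta)\le3\eta s.\]
In an $\alpha$-approximate solution, let $U$ be the complement of the part containing the apex. It is a union of $s$ non-empty parts, so $|U|\ge s$. The cut value of the part containing the apex is $f_H(U)+\eta|U|$, and this is at most $3\alpha\eta s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hardness}(i)]
Let $\epsilon:=1/(13\alpha)$, let $\gamma$ be given by the hypothesis, and let $H$ be an instance. Put $s:=\gamma N$ and $\eta:=\epsilon\Delta$. We may assume that $s\ge2$ and $s^{1-1/p}\ge1+1/\epsilon$, since otherwise $N$ is bounded by a constant. In the Yes case, Lemma~\ref{lem:apex} finds a set $U$ with
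\[s\le|U|\le3\alpha s\qquad\text{and}\qquad f_H(U)\le\Delta|U|/2.\]

It suffices to show that no such set exists in the No case. The degrees in $H[U]$ sum to at least $\Delta|U|/2$. For a uniformly random $s$-element subset $S$ of $U$, the expected sum of the degrees in $H[S]$ is therefore at least
\[
\frac{\Delta|U|}{2}\cdot\frac{s(s-1)}{|U|(|U|-1)}\ge\frac{\Delta s}{12\alpha}>\epsilon\Delta s.
\]
Hence some set $S$ of size $s$ has $f_H(S)<(1-\epsilon)\Delta s$, which excludes the No case.
\end{proof}

Part (ii) uses the known fact that sparsity is preserved by Cartesian products (see, e.g., \cite{SaT11}). We include the short argument, because we need to recover a cut.

\begin{proof}[Proof of Theorem~\ref{thm:hardness}(ii)]
Let $G$ be an $n$-vertex instance of \usc, with parallel edges merged. Let $S^*$ be an optimum set, of size $h\le n/2$ and sparsity $\sigma$. We may assume that $\sigma>0$. The value $\sigma$ is within a factor $n$ of the weight of the heaviest edge of $\delta(S^*)$. By trying polynomially many values and keeping the best cut found, we may assume that we know $h$ and a number $\tau\in[\sigma,2\sigma]$. Put
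\[t:=\lceil\log_2(6\alpha)\rceil,\qquad\eta:=t\tau,\qquad C:=6\alpha\eta.\]
We will find a set of sparsity at most $C\le12\alpha t\sigma$.

Reduce all weights above $Cn$ to $Cn$. A cut that contains a reduced edge has sparsity at least $4C$. So it suffices to find a set of sparsity at most $C$ after this change.

Let $F$ be the complete graph on $r$ vertices with edge weights $2C/r$. Every cut of $F$ has sparsity $2C$. Let $H$ be the Cartesian product of $t$ copies of $G$ and one copy of $F$. Thus $H$ has $N:=n^tr$ vertices. A \emph{line} is a set obtained by fixing all coordinates but one. Each line induces a copy of $G$ or $F$, and these copies partition the edges of $H$.

The weighted degrees of $H$ are at most $\Delta:=C(tn^2+2)$, so $\Delta/\eta=6\alpha(tn^2+2)$. Since $p>1$ is fixed, we can choose an integer $r\ge2$, polynomial in $n$, with $r^{1-1/p}\ge1+\Delta/\eta$. Since $t$ is a constant, $H$ has polynomial size.

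The set $A:=(S^*)^t\times V(F)$ has size $s:=h^tr$, and $r\le s\le N/(6\alpha)$. As $f(S^*)\le\sigma h$, we have
\[f_H(A)=t\,h^{t-1}r\,f(S^*)\le\eta s.\]
Lemma~\ref{lem:apex} therefore finds a set $U$ with $0<|U|\le N/2$ and $f_H(U)\le C|U|/2$. With sums over all lines $R$, we obtain
\[
\sum_Rf_{H[R]}(U\cap R)=f_H(U)\le C\,\frac{|U|(N-|U|)}{N}\le C\sum_R\frac{|R\cap U|\,|R\setminus U|}{|R|}.
\]
The last step is the Efron--Stein inequality for the indicator of $U$: the variance of a function of independent coordinates is at most the sum of its expected variances in the individual coordinates.

The right-hand side is positive, so $U$ divides some line with sparsity at most $C$. This line cannot be a copy of $F$. Hence it is a copy of $G$, and it gives the required cut.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

We showed that \mmkc has an $O(\log k)$-approximation and, under the Small Set Expansion Hypothesis, no constant-factor approximation unless $\mathrm{P}=\mathrm{NP}$. Under these assumptions, the minmax and minsum objectives differ in polynomial-time approximability, although both have parameterized approximation schemes.

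Two questions remain. The first is the exact growth of the best achievable factor, since our lower bound excludes only constants. By Lemma~\ref{lem:apex}, this question is tied to bicriteria approximations for small set expansion. The second is whether \lpkc has an $O(\log k)$-approximation for every $1<p<\infty$. Our decomposition uses a single threshold $L$ for all parts, while an optimum partition for finite $p$ may have parts at many different scales.

\end{document}
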